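# Convergent formulas and sharp stability for phase recovering at finite distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scattering of one plane wave by a compactly supported potential at fixed frequency in dimension $d\ge2$. We give an explicit linear formula for the complex scattering amplitude in terms of the intensity of the total field at $N$ points of a fixed, arbitrarily short segment. Its error is exponentially small in $N$ and of Hölder type in the noise level. The formula covers the forward direction if $d$ is even, whereas for odd $d$ uniqueness fails in this direction. For $d=3$ we show that the exponential rate is optimal and find the critical Hölder exponent of the problem.

## 1. Introduction

This article deals with the time-harmonic equation
$$-\Delta\psi+v(x)\psi=\kappa^2\psi,\qquad x\in\mathbb R^d,\quad d\ge2,\quad\kappa>0,\tag{1.1}$$
of quantum mechanics and acoustics, where
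$$v\in L^\infty(\mathbb R^d),\qquad \operatorname{supp}v\subset D,\qquad D\ \text{is a bounded domain}.\tag{1.2}$$

For $k\in\mathbb R^d$, $|k|=\kappa$, the total field $\psi^+$ solves the Lippmann–Schwinger equation
$$\psi^+(x,k)=e^{ikx}+\int_DG^+(x-y)v(y)\psi^+(y,k)\,dy,\tag{1.3}$$
$$G^+(x)=-\frac i4\Big(\frac{\kappa}{2\pi|x|}\Big)^{p}H^{(1)}_{p}(\kappa|x|),\qquad p=\frac{d-2}2.\tag{1.4}$$
We allow complex $v$, provided that (1.3) is uniquely solvable. For real $v$ this is always so.

For $|l|=\kappa$, $\theta=l/\kappa$ and $s\to+\infty$,
$$\psi^+(s\theta,k)=e^{isk\theta}+c\,\frac{e^{i\kappa s}}{s^{\nu}}f(k,l)+O(s^{-\nu-1}),\qquad\nu=\frac{d-1}2,\tag{1.5}$$
where $c=-\pi i(-2\pi i)^{\nu}\kappa^{\nu-1}$ and $f$ is the scattering amplitude:
$$f(k,l)=(2\pi)^{-d}\int_De^{-ily}v(y)\psi^+(y,k)\,dy.\tag{1.6}$$

Many detectors register only $|\psi^+|^2$, while most inversion methods start from $f$. This leads to the following problem.

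**Problem 1.1.** For fixed $k,l$, find $f(k,l)$ from values of $|\psi^+(s\theta,k)|^2$ outside the scatterer.

The first formulas for this problem are due to Novikov [N1, Theorem 2.1]. For $k\ne l$ they use two points at distance about $s$ from the origin. Their error is $O(s^{-1/2})$ for $d=2$ and $O(s^{-1})$ for $d\ge3$; see also [NS1]. Multipoint formulas were found in [N2], where $2n$ points give the error $O(s^{-n})$ for $d=3$. In [NS2] the points have fixed spacing, $d\ge2$, and the order is again linear in their number. Recent variants concern data on a plane [NS3], spherical reference waves [NS4] and biharmonic waves [CX]. All these formulas are asymptotic: they converge, at a power rate, as the detectors move to infinity.

For data on a bounded segment, uniqueness theorems are available; see [N1, Theorem 2.2] and the holographic theorems of [N3] for $d=3$ and [NN] for $d=2$. These theorems exclude the forward ray. Their proofs continue the data analytically to infinity and give no error estimate. The question of more stable reconstructions is raised in [N3].

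We obtain the following results with all detectors in a fixed bounded segment.

First, we give a linear $N$-point formula for $f(k,l)$ with error $O((e^{-N}+\delta)^\gamma)$, where $\delta$ is the noise level and $\gamma>0$. It holds for all $d\ge2$ if $k\ne l$, and also for $k=l$ if $d$ is even; see Theorem 2.1 and Corollary 2.1.

Second, for $d=3$ we show that the critical Hölder exponent of Problem 1.1 is one half of a harmonic measure of the segment; see Theorem 2.2.

Third, we show that for $d=3$ no method converges faster than exponentially in $N$, and that for odd $d$ the condition $k\ne l$ is necessary; see Theorem 2.3.

We know of no earlier convergence rate or stability estimate for Problem 1.1 on a fixed bounded segment. The known tools that we use are listed in Remark 2.2. Precise statements follow in Section 2.

## 2. Main results

Fix $k,l$ with $|k|=|l|=\kappa$ and put
$$\theta=l/\kappa,\qquad\mu=k\theta,\qquad\lambda=\kappa-\mu,\qquad I(s)=|\psi^+(s\theta,k)|^2-1.\tag{2.1}$$
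Thus $\lambda\ge0$, and $\lambda=0$ only for $k=l$. The data are taken on $\Lambda=[r_1,r_2]$, $0<r_1<r_2$, where
$$s\theta\notin\overline D\quad\text{for all }s\ge r_1.\tag{2.2}$$
We write $\|\cdot\|_\Lambda$ for the maximum norm on $\Lambda$, and $\mathcal B_r=\{x:|x|<r\}$. For $M>0$, let $\mathcal V_M$ be the set of potentials as in Section 1 with $\|v\psi^+(\cdot,k)\|_{L^2(D)}\le M$.

The following functions do not depend on $v$:
$$g(s,y)=e^{-i\mu s}G^+(s\theta-y),\qquad b(s)=(2\pi)^{-d}\int_De^{-ily}\,\overline{g(s,y)}\,dy,\tag{2.3}$$
$$K(s,s')=\Big|1+\int_Dg(s,y)\overline{g(s',y)}\,dy\Big|^2-1.\tag{2.4}$$

For $q=(q_1,q_2,q_3)$ in $\mathcal H=L^2(D)\oplus L^2(D)\oplus L^2(D\times D)$, let
$$U_q(s)=\int_Dg(s,y)q_1(y)dy+\int_D\overline{g(s,y)}q_2(y)dy+\iint_{D\times D}g(s,y)\overline{g(s,y')}q_3(y,y')dy\,dy',\tag{2.5}$$
$$\ell(q)=(2\pi)^{-d}\int_De^{-ily}q_1(y)dy.\tag{2.6}$$
Suppose that
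$$k\ne l\quad\text{or}\quad d\ \text{is even}.\tag{2.7}$$
In Section 3 we prove that, under (2.2) and (2.7), there are $C,\sigma>0$ such that
$$|\ell(q)|\le C\|U_q\|_\Lambda^{\sigma}\qquad\text{for }\|q\|_{\mathcal H}\le1.\tag{2.8}$$

This estimate leads to our principal result.

**Theorem 2.1.** *Let $d\ge2$, let (2.2), (2.7) hold, and let $\tau_0>0$. There are $C,\gamma>0$, depending only on $d,k,l,D,\Lambda,\tau_0$, with the following property.*

*Let $v\in\mathcal V_M$, let $s_1,\dots,s_N\in\Lambda$ be distinct, and let numbers $\tilde I_j$ satisfy*
$$\frac1N\sum_{j=1}^N|\tilde I_j-I(s_j)|^2\le\delta^2,\qquad\delta\ge0.$$
*If $\delta>0$, assume also that $|s_i-s_j|\ge\tau_0/N$ for $i\neq j$. Then the matrix $\mathbf K=(K(s_i,s_j))$ is positive definite, and*
$$f_{N,\delta}=\sum_{i,j=1}^Nb(s_i)\big[(\mathbf K+N\delta^2\,\mathrm{Id})^{-1}\big]_{ij}\,\tilde I_j\tag{2.9}$$
*satisfies*
$$|f(k,l)-f_{N,\delta}|\le C(1+M^2)\,(e^{-N}+\delta)^\gamma.\tag{2.10}$$

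For exact data the points $s_j$ are arbitrary. No smallness of $v$ is assumed, and $M$ does not enter (2.9).

Below, $I_j$ and $f_j$ denote $I$ and $f(k,l)$ for a potential $v_j$.

**Corollary 2.1.** *Under (2.2), (2.7), the values of $I$ on any infinite subset of $\Lambda$ determine $f(k,l)$. Moreover,*
$$|f_1-f_2|\le C_M\|I_1-I_2\|_\Lambda^\gamma\qquad\text{for all }v_1,v_2\in\mathcal V_M.\tag{2.11}$$

Theorem 2.1 and Corollary 2.1 are proved in Section 4.

Now let $D=\mathcal B_r$, $r<r_1$. Let $\omega(z)$ be the bounded harmonic function on $\{z\in\mathbb C:|z|>r\}\setminus\Lambda$ that equals $1$ on $\Lambda$ and $0$ on $|z|=r$. Put
$$\omega_\infty=\lim_{z\to\infty}\omega(z)\in(0,1).\tag{2.12}$$

**Theorem 2.2.** *Let $D=\mathcal B_r$, $r<r_1$, $k\ne l$ and $M>0$. Then:*

*(1) if $d$ is odd, (2.11) holds for every $\gamma\in(0,\omega_\infty/2)$, with a constant depending also on $\gamma$;*

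*(2) if $d=3$, (2.11) fails for every $\gamma>\omega_\infty/2$, whatever the constant.*

In particular, the critical exponent for $d=3$ depends neither on the frequency nor on the scattering angle, and it is always less than $1/2$.

**Theorem 2.3.** *Let $D=\mathcal B_r$, $r<r_1$ and $M>0$. Then:*

*(1) if $d=3$, there is $C>1$ such that for any $N\ge1$ points $s_j\in\Lambda$ some $v_1,v_2\in\mathcal V_M$ satisfy $I_1(s_j)=I_2(s_j)$ for all $j$ and $|f_1-f_2|\ge C^{-N}$;*

*(2) if $d$ is odd and $k=l$, some $v_1,v_2\in\mathcal V_M$ satisfy $I_1=I_2$ on $[r_1,+\infty)$ and $f_1\ne f_2$.*

Theorems 2.2 and 2.3 are proved in Sections 5 and 6.

**Remark 2.1.** The positive results use only that the scattered field is $G^+*\varphi$ with $\|\varphi\|_{L^2(D)}\le M$. After a cutoff, every radiating solution defined outside a compact subset of $D$ has this form. These results therefore apply also to obstacles and to the holographic setting of [N3], [NN].

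**Remark 2.2.** Viewing the intensity as a sum of waves with frequencies $0,\pm\lambda$ comes from [N1], [N2]. The analytic structure used in Section 3 is that of the Atkinson–Wilcox and Karp expansions [Wi], [K], applied to Problem 1.1 in [N3], [NN]. Treating the quadratic term as a new unknown is the lifting device of phase retrieval; see [CSV]. Formula (2.9) is Tikhonov regularization of the lifted problem; see [M], and see [GH], [DT] for related work on analytic continuation. Our examples use complex source points, Padé approximants of the exponential and a Faber-type approximation. The new points are estimate (2.8) and the exponent $\omega_\infty/2$.

**Remark 2.3.** The potentials constructed for Theorem 2.2(2) and Theorem 2.3 are complex-valued, and we do not claim these negative results within the class of real potentials. The exponent in (2.10) is not optimized. The endpoint $\gamma=\omega_\infty/2$ and the critical exponent for $d\ne3$ remain open.

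## 3. Proof of estimate (2.8)

In all proofs we rescale so that $\kappa=1$. The letters $C$ and $\sigma$ denote large and small positive constants, which may change from line to line. In this section $D\subset\mathcal B_r$, $\|q\|\le1$ and $U=U_q$. No constant depends on $q$ or on the integer parameter $n$.

*3.1. Reduction.* We use the two-constants theorem (see [R]) in the following form. Let $\mathcal O$ be a bounded plane domain, $J\subset\mathcal O$ a segment, and $\mathcal K\subset\mathcal O$ a compact set. Then there is $\sigma\in(0,1)$ such that
$$\max_{\mathcal K}|u|\le(\max_J|u|)^\sigma\quad\text{for all holomorphic }u\text{ with }|u|\le1\text{ in }\mathcal O.\tag{3.1}$$

By (2.2), every compact segment of $[r_1,+\infty)$ has a rectangular complex neighbourhood on which $\operatorname{Re}(z\theta-y)^2\ge\sigma$ for all $y\in D$. By (1.4), $U$ is holomorphic and bounded by $C$ in this rectangle.

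We shall find $R>2\max(r,r_2,2)$ with the following two properties. First, $U$ continues to the Riemann surface of $\log z$ over $|z|>R/2$, with local bounds independent of $q$. Second, with
$$S_U(t)=\max\{|U(z)|:\ |z|=t,\ |\arg z|\le3\pi\},$$
one has
$$|\ell(q)|\le C_0^nn^{-n}+n^{C_0n}S_U(R)\qquad\text{for all }n\ge n_0.\tag{3.2}$$

These properties imply (2.8). Indeed, apply (3.1) in a rectangle around $[r_1,2R]$, and then in the variable $\log z$. This gives $\varepsilon:=S_U(R)\le C\|U\|_\Lambda^\sigma$. If $\varepsilon=0$, let $n\to\infty$ in (3.2). If $\varepsilon>0$ is small, take the largest $n$ with $n^{(C_0+1)n}\varepsilon\le1$. Then $\varepsilon^{-1}\le n^{2(C_0+1)n}$, and
$$|\ell(q)|\le(C_0^n+1)n^{-n}\le n^{-n/2}\le\varepsilon^{1/(4C_0+4)}.$$
For the remaining $\varepsilon$ it suffices that $|\ell(q)|\le C$.

*3.2. Proof of (3.2) for odd $d$.* Here $\lambda>0$, $\nu$ is a positive integer, and $G^+(x)$ is $e^{i|x|}|x|^{-\nu}$ times a polynomial in $1/|x|$. For $|y|<r$, the distance $|s\theta-y|$ continues holomorphically and without zeros to $|z|>r$ as
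$$z\big(1-2\theta y/z+|y|^2/z^2\big)^{1/2}=z-\theta y+O(1/z).$$
It follows that
$$z^\nu U(z)=e^{i\lambda z}F_+(z)+F_0(z)+e^{-i\lambda z}F_-(z).\tag{3.3}$$
The functions $F_\pm,F_0$ are holomorphic in $|z|>r$, including $\infty$, and bounded by $C_\rho$ on $|z|\ge\rho$ for each $\rho>r$. Also $F_+(\infty)=c\,\ell(q)$ and $F_0(\infty)=0$.

Take any $R>2\max(r,r_2,2)$. Write $F_\pm=\sum_{j\ge0}F_{\pm,j}z^{-j}$, so that $|F_{\pm,j}|\le CR^j$. Let $a_m$ be the Laurent coefficients of $z^\nu U$. For $m\ge0$,
$$\beta_m:=\frac{(m+n)!}{(i\lambda)^{m}}\,a_m=\sum_{j\ge0}\big(F_{+,j}+(-1)^{m+j}F_{-,j}\big)(i\lambda)^j\frac{(m+n)!}{(m+j)!}.$$
The terms with $j>n$ contribute at most $C(\lambda R)^ne^{\lambda R}$, uniformly in $m$. The other terms sum to $P(m)+(-1)^mQ(m)$, where $P,Q$ are polynomials of degree at most $n$. The coefficient of $m^n$ in $P$ is $c\,\ell(q)$.

Let $T$ be the shift $m\mapsto m+1$. The operator $(T+1)(T^2-1)^n$ annihilates $(-1)^mQ(m)$ and sends $P$ to $2^{n+1}n!\,c\,\ell(q)$. Hence
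$$\Big|c\,\ell(q)-\frac1{2^{n+1}n!}\sum_{j=0}^n(-1)^{n-j}\binom nj(\beta_{2j}+\beta_{2j+1})\Big|\le C\frac{(\lambda R)^n}{n!}.\tag{3.4}$$
Since $|a_m|\le R^{\nu-m}S_U(R)$, this proves (3.2).

*3.3. Preliminaries for even $d$.* Now $p$ is an integer. Put
$$h_m^+(z)=z^{-p}H^{(1)}_{m+p}(z),\qquad h_m^-(z)=z^{-p}H^{(2)}_{m+p}(z).$$
We use the classical identities (see [Wa])
$$h^\pm_{m+1}=2(m+p)z^{-1}h^\pm_m-h^\pm_{m-1},\tag{3.5}$$
$$h_m^\pm(ze^{2\pi ij})=h_m^\pm(z)\mp2j\big(h_m^+(z)+h_m^-(z)\big),\qquad j\in\mathbb Z,\tag{3.6}$$
$$|h_0^+h_1^--h_1^+h_0^-|(s)=\tfrac4\pi s^{-2\nu},\qquad s>0.\tag{3.7}$$
The Hankel asymptotics for $m=0,1$, the continuation formulas and induction in (3.5) give, for $|z|\ge1$,
$$|h_m^\pm(z)|\le C\Big(1+\frac{2(m+p)}{|z|}\Big)^m\times\begin{cases}|z|^{-\nu}|e^{\pm iz}|,&|\arg z|\le\pi/2,\\ e^{|z|},&|\arg z|\le3\pi.\end{cases}\tag{3.8}$$

By the Graf and Gegenbauer addition theorems, $G^+(s\theta-y)=\sum_{m\ge0}\phi_m(y)h_m^+(s)$ for $s>r$. The bound $|J_\alpha(t)|\le(t/2)^\alpha/\Gamma(\alpha+1)$ gives $|\phi_m|\le C^{m+1}/m!$ on $D$. Therefore
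$$U=e^{-i\mu z}\sum_m\xi_mh_m^++e^{i\mu z}\sum_m\eta_mh_m^-+\sum_{m,m'}w_{mm'}h_m^+h_{m'}^-,\tag{3.9}$$
$$|\xi_m|+|\eta_m|\le\frac{C^{m+1}}{m!},\qquad|w_{mm'}|\le\frac{C^{m+m'+1}}{m!\,m'!}.\tag{3.10}$$
For $m\ge1$ we have
$$\frac{C^{m}}{m!}\Big(1+\frac{2(m+p)}{|z|}\Big)^m\le\Big(\frac{C'}m+\frac{C'}{|z|}\Big)^m.\tag{3.11}$$
So, for $R$ large, (3.9) gives the required continuation to $|z|>R/2$. Moreover, $c\,\ell(q)=\lim_{s\to+\infty}s^\nu e^{-is}\sum\xi_mh_m^+(s)$. By dominated convergence,
$$|\ell(q)|\le C\sum_m|\xi_m|.\tag{3.12}$$

*3.4. Three lemmas for even $d$.* Let
$$n\ge\max(p,1),\quad L\ge4,\quad t=Ln,\quad\mathcal D=\{|z-2t|<t\},\quad\mathcal D'=\{|z-2t|\le t/2\}.$$
Until $L$ is fixed, $C$ and $\sigma$ do not depend on $L$.

For a polynomial $P$, let $|P|_1$ be the sum of the moduli of its coefficients. Expansion in Legendre polynomials shows that, for any fixed real segment $J$,
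$$|P|_1\le C_J^{\deg P+1}\|P\|_{L^2(J)}.\tag{3.13}$$

**Lemma 3.1.** *Let $\alpha>0$. Suppose that $F_+,F_0,F_-$ and $e^{i\alpha z}F_++F_0+e^{-i\alpha z}F_-$ are holomorphic and bounded by $B$ in $\mathcal D$. Then $|F_\pm|\le3Be^{-\sigma\alpha t}$ in $\mathcal D'$, with an absolute constant $\sigma>0$.*

*Proof.* On the segment $[2t-it/4,\,2t-it/2]$ we have $|e^{-i\alpha z}|\le e^{-\alpha t/4}$, so $|F_+|\le3Be^{-\alpha t/4}$ there. Apply (3.1) in the variable $z/t$. For $F_-$ use the conjugate segment. ∎

**Lemma 3.2.** *For either sign and all $\xi_0,\dots,\xi_n\in\mathbb C$,*
$$\sum_{m\le n}|\xi_m|\le(CL)^{Cn}\max_{\mathcal D'}\Big|e^{\mp iz}\sum_{m\le n}\xi_mh_m^\pm(z)\Big|.$$

*Proof.* By conjugation it suffices to treat $h_m^+$. Let $T_m$ be the Chebyshev polynomials. Rotating the contour in Macdonald's integral $K_m(\zeta)=\int_1^\infty e^{-\zeta x}T_m(x)(x^2-1)^{-1/2}dx$ gives, for $\operatorname{Re}z>0$,
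$$H_m^{(1)}(z)=\frac2\pi\, i^{-m}e^{i(z-\pi/4)}\int_0^\infty\frac{e^{-z\tau}\,T_m(1+i\tau)}{\tau^{1/2}(2+i\tau)^{1/2}}\,d\tau.$$
Put
$$P(\tau)=\sum_{m\le n}i^{-m}\xi_mT_{m+p}(1+i\tau)=\sum_{j\le2n}P_j\tau^j,\qquad\Phi(z)=\int_0^\infty\frac{e^{-z\tau}P(\tau)\,d\tau}{\tau^{1/2}(2+i\tau)^{1/2}}.$$
Then $|\Phi(z)|=\frac\pi2|z|^p\,|e^{-iz}\sum\xi_mh_m^+(z)|$.

For $j\le2n\le t/2$, Cauchy's inequality gives $|\Phi^{(j)}(2t)|\le\max_{\mathcal D'}|\Phi|$. The real part of $(2+i\tau)^{-1/2}$ is positive for $\tau\ge0$ and is at least $1/2$ for $\tau\le1$. Hence
$$\begin{aligned}|P|_1\max_{\mathcal D'}|\Phi|&\ge\operatorname{Re}\sum_j(-1)^j\overline{P_j}\,\Phi^{(j)}(2t)=\operatorname{Re}\int_0^\infty\frac{e^{-2t\tau}|P(\tau)|^2d\tau}{\tau^{1/2}(2+i\tau)^{1/2}}\\&\ge\tfrac12e^{-2n}\int_0^{1/L}|P|^2d\tau\ge(CL)^{-Cn}|P|_1^2.\end{aligned}$$
The last step is (3.13) for $P(\cdot/L)$. Finally, the formula for Chebyshev coefficients gives $|\xi_m|\le2\max_{|\tau|\le2}|P|\le2^{2n+1}|P|_1$. The factors $n+1$ and $|z|^p$ are absorbed by $(CL)^{Cn}$. ∎

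**Lemma 3.3.** *There are $L\ge4$ and $C_1$ with the following property. Let $V$ be a sum of the form (3.9), with arbitrary coefficients and with $m,m'\le n$. Then, for $t=Ln$,*
$$\sum_{m\le n}|\xi_m|+S_V(6t)\le C_1^n\max_{t\le t'\le3t}S_V(t').\tag{3.14}$$

*Proof.* For signs $\epsilon,\epsilon'$ put
$$A^\epsilon=e^{-i\mu z}\sum\xi_mh_m^\epsilon,\qquad B^\epsilon=e^{i\mu z}\sum\eta_mh_m^\epsilon,\qquad W^{\epsilon\epsilon'}=\sum w_{mm'}h_m^\epsilon h_{m'}^{\epsilon'}.$$
The recurrence (3.5) is the same for both signs. So there are polynomials $P_{ij}$ of degree at most $2n$, independent of the signs, such that
$$W^{\epsilon\epsilon'}(z)=\sum_{i,j=0}^1P_{ij}(t/z)\,h_i^\epsilon(z)h_j^{\epsilon'}(z).\tag{3.15}$$
Let $\mathcal N=\sum|\xi_m|+\sum|\eta_m|+\sum|P_{ij}|_1$. By (3.8), $S_V(6t)\le C2^ne^{12t}\mathcal N$. It therefore suffices to show that, for $L$ large, the conditions
$$\mathcal N=1,\qquad\max_{t\le t'\le3t}S_V(t')\le e^{-t}\tag{3.16}$$
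are incompatible. Assume that they hold. Call a quantity *small* if its modulus is at most $(CL)^{Cn}e^{-\sigma t}$.

By (3.6), $V(ze^{2\pi ij})=V_0+2jV_1-4j^2V_2$, where
$$\begin{aligned}V_0&=A^++W^{+-}+B^-,\\V_1&=(B^++W^{++})+(B^--A^+)-(A^-+W^{--}),\\V_2&=W^{++}+(W^{+-}+W^{-+})+W^{--}.\end{aligned}$$
Taking $j=0,\pm1$ and using (3.16), we get $|V_0|,|V_1|,|V_2|\le e^{-t}$ in $\mathcal D$.

By (3.8), each summand is $e^{i\alpha z}$ times an amplitude bounded by $C2^n$ in $\mathcal D$. The frequencies $\alpha$ are:

| summand | $A^\pm$ | $B^\pm$ | $W^{++}$ | $W^{--}$ | $W^{+-},\,W^{-+}$ |
|---|---|---|---|---|---|
| $\alpha$ | $\pm1-\mu$ | $\pm1+\mu$ | $2$ | $-2$ | $0$ |

Lemma 3.1 for $V_2$ shows that the amplitudes of $W^{++}$ and $W^{--}$ are small in $\mathcal D'$. There are now two cases.

- If $\lambda>0$, Lemma 3.1 for $V_0$, with $\alpha=\lambda$, shows that the amplitudes of $A^+$ and $B^-$ are small in $\mathcal D'$.
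- If $\lambda=0$, then $\mu=1$, and the three groups in $V_1$ have frequencies $2,0,-2$. Lemma 3.1 for $V_1$, together with the bounds for $W^{++}$ and $W^{--}$, shows that the amplitudes of $B^+$ and $A^-$ are small in $\mathcal D'$.

In both cases Lemma 3.2 shows that $\sum|\xi_m|+\sum|\eta_m|$ is small.

On the real segment $[3t/2,5t/2]$ all the exponentials have modulus one. So $A^+,B^-,W^{++},W^{--}$ are small there. The bound for $V_0$ then shows that $W^{+-}$ is small, and the bound for $V_2$ shows that $W^{-+}$ is small.

By (3.7) and (3.8), the inverse of the matrix $(h_i^\epsilon(s))$ is $O(s^\nu)$. Hence (3.15) shows that all $P_{ij}$ are small on $[2/5,2/3]$. By (3.13), all $|P_{ij}|_1$ are small. Thus
$$1=\mathcal N\le\big((CL)^Ce^{-\sigma L}\big)^n,$$
which is false for large $L$. ∎

*3.5. Proof of (3.2) for even $d$.* Fix $L$ as in Lemma 3.3. Let $n$ be large, $t=Ln$, and let $V$ be the part of (3.9) with $m,m'\le n$. By (3.8), (3.10) and (3.11),
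$$\sum_{m>n}|\xi_m|+\max_{t\le t'\le6t}S_{U-V}(t')\le C^nn^{-n}.\tag{3.17}$$

By (3.6), $U(ze^{2\pi ij})$ is a polynomial in $j$ of degree at most two. Hence
$$U=u_0+u_1\log z+u_2\log^2z,$$
where the $u_i$ are single-valued and holomorphic in $|z|>R/2$. Put $\mathfrak M(\rho)=\max_i\max_{|z|=\rho}|u_i|$. Interpolation at $j=0,\pm1$ gives
$$(C\log^2\rho)^{-1}S_U(\rho)\le\mathfrak M(\rho)\le C\log^2\!\rho\;S_U(\rho),\qquad\rho\ge R.$$
By Hadamard's three-circles theorem, $\log\mathfrak M$ is convex in $\log\rho$. In particular, $\mathfrak M\le\max\{\mathfrak M(R),\mathfrak M(3t)\}$ on $[t,3t]$. Now (3.12), (3.14) and (3.17) give
$$|\ell(q)|+\mathfrak M(6t)\le C^n\max\{\mathfrak M(R),\,n^{-n},\,\mathfrak M(3t)\}.\tag{3.18}$$

If the maximum equals one of its first two entries, (3.2) follows. Otherwise $\mathfrak M(6t)\le C^n\mathfrak M(3t)$, and convexity gives
$$\mathfrak M(3t)\le\mathfrak M(R)\Big(\frac{\mathfrak M(6t)}{\mathfrak M(3t)}\Big)^{\log_2(3t/R)}\le n^{Cn}\,\mathfrak M(R).$$
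Inserting this in (3.18), we again obtain (3.2). Estimate (2.8) is now established in all cases.

## 4. Proofs of Theorem 2.1 and Corollary 2.1

*4.1. A sampling estimate.* Let $s_j,\delta$ be as in Theorem 2.1. We claim that
$$\|q\|\le1,\quad\frac1N\sum_j|U_q(s_j)|^2\le\delta^2\quad\Longrightarrow\quad\|U_q\|_\Lambda\le C(e^{-N}+\delta)^\sigma.\tag{4.1}$$

Take a rectangle around $\Lambda$ as in Subsection 3.1, and map it conformally onto the unit disc. The map is bi-Lipschitz on $\Lambda$. Let $u$ be the transplanted function $U_q$. Let $\zeta_1,\dots,\zeta_n$ be the images of $n$ of the nodes, taken in increasing order, and let $B$ be their Blaschke product.

On the image of $\Lambda$ we have $|B(\zeta)|\le\vartheta^n$ with a fixed $\vartheta<1$, and $|B(\zeta)/(\zeta-\zeta_j)|\le C$. Apply the residue theorem to $u(\zeta')/(B(\zeta')(\zeta'-\zeta))$ on circles tending to the unit circle. This gives
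$$\|U_q\|_\Lambda\le C\vartheta^n+C\sum_{j=1}^n\frac{|u(\zeta_j)|}{|B'(\zeta_j)|}.$$

For $\delta=0$ take $n=N$. For $\delta>0$, at least $N/2$ nodes satisfy $|U_q(s_j)|\le2\delta$. If $1\le n\le N/2$, we can choose $n$ of these nodes with gaps at least $\tau_0/(4n)$. Then
$$|B'(\zeta_j)|\ge(j-1)!\,(n-j)!\,(Cn)^{1-n}\ge C^{-n},$$
so that $\|U_q\|_\Lambda\le C\vartheta^n+C_2^n\delta$ with some $C_2>1$. Take
$$n=\Big\lfloor\min\Big\{\frac N2,\ \frac{\log(1/\delta)}{2\log C_2}\Big\}\Big\rfloor.$$
If $n\ge1$, this gives (4.1). Otherwise $e^{-N}+\delta$ is bounded below, and (4.1) follows from $\|U_q\|_\Lambda\le C$.

*4.2. Proof of Theorem 2.1.* Let $\varphi=v\psi^+(\cdot,k)$ and $q^\circ=(\varphi,\overline\varphi,\varphi\otimes\overline\varphi)$. By (1.3) and (1.6),
$$I=U_{q^\circ},\qquad f(k,l)=\ell(q^\circ),\qquad1+\|q^\circ\|^2=(1+\|\varphi\|^2)^2\le(1+M^2)^2.$$

Define $\mathcal A:\mathcal H\to\mathbb C^N$ by $\mathcal Aq=(U_q(s_j))_j$. With $g_j=g(s_j,\cdot)$ we have
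$$\mathcal A^*\alpha=\sum_j\alpha_j(\overline{g_j},\,g_j,\,\overline{g_j}\otimes g_j),\qquad\mathcal A\mathcal A^*=\mathbf K,\qquad\ell(\mathcal A^*\alpha)=\sum_j\alpha_jb(s_j).$$
The functions $g_j$ are real-analytic on the connected set $\mathbb R^d\setminus\{s_1\theta,\dots,s_N\theta\}$ and are singular at different points. So they are linearly independent on $D$, and $\mathbf K$ is positive definite.

Put $\tilde q=\mathcal A^*(\mathbf K+N\delta^2\mathrm{Id})^{-1}\tilde I$, so that $f_{N,\delta}=\ell(\tilde q)$. If $\delta>0$, then $\tilde q$ minimizes $|\mathcal Aq-\tilde I|^2+N\delta^2\|q\|^2$. Comparison with $q^\circ$ gives
$$\|\tilde q\|\le1+M^2,\qquad|\mathcal A\tilde q-\tilde I|\le\sqrt N\,\delta\,(1+M^2).$$
If $\delta=0$, the same bounds hold because $\tilde q$ is the orthogonal projection of $q^\circ$ onto $(\ker\mathcal A)^\perp$.

Thus $q=(q^\circ-\tilde q)/(2+2M^2)$ satisfies the hypotheses of (4.1). Combining (4.1) with (2.8) gives (2.10).

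*4.3. Proof of Corollary 2.1.* For the first assertion take $\delta=0$ and let $N\to\infty$. For (2.11), apply Theorem 2.1 to both potentials with equally spaced nodes, $\tilde I_j=I_1(s_j)$ and $\delta=\|I_1-I_2\|_\Lambda$. The number $f_{N,\delta}$ is the same for both, and we let $N\to\infty$.

## 5. Proof of Theorem 2.2

In Sections 5 and 6 constants may depend on $M$.

*5.1. Proof of item (1).* Since $|f_1-f_2|\le C$, we may assume that $\|I_1-I_2\|_\Lambda\le\varepsilon$ with $\varepsilon>0$ small. As in Subsection 3.2,
$$e^{-i\mu s}\psi_j^+(s\theta,k)=1+s^{-\nu}e^{i\lambda s}F_j(s),\qquad F_j(\infty)=cf_j,\qquad j=1,2.$$
Here $F_j$ is holomorphic in $|z|>r$, including $\infty$, and bounded by $C_\rho$ on $|z|\ge\rho>r$.

Write $u^*(z)=\overline{u(\bar z)}$ and put
$$F=F_1-F_2,\qquad W=1+\tfrac12z^{-\nu}e^{i\lambda z}(F_1+F_2),\qquad a=e^{i\lambda z}FW^*+e^{-i\lambda z}F^*W.$$
Then $a(s)=s^\nu(I_1(s)-I_2(s))$ on $\Lambda$.

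Fix $\omega'\in(0,\omega_\infty)$. Choose $R>r_2$ so large that $\inf_{|z|\ge R}\omega(z)>\omega'$ and $|W-1|\le1/2$ on the closure of
$$\Omega=\{z:\ |z|>R,\ \operatorname{Im}z>0\}.$$
Let $r<\rho<r_1$ and $R'>2R$. By the maximum principle, the harmonic measure of $\Lambda$ in $\{\rho<|z|<R'\}\setminus\Lambda$ is at least
$$\omega(z)-\max_{|\zeta|=\rho}\omega(\zeta)-\frac{\log(|z|/r)}{\log(R'/r)}.$$
For $\rho$ close to $r$ and $R'$ large, this exceeds $\omega'$ on $R\le|z|\le2R$. The two-constants theorem gives
$$|a(z)|\le C\varepsilon^{\omega'},\qquad R\le|z|\le2R.\tag{5.1}$$

The main step is to consider
$$\Psi=\frac{e^{i\lambda z}F\,a}{W}=FF^*+e^{2i\lambda z}F^2\,\frac{W^*}{W}.\tag{5.2}$$
In $\Omega$ the last term is $O(e^{-\lambda\operatorname{Im}z})$, so $\Psi$ is bounded and holomorphic there. On the real part of $\partial\Omega$ the first term equals $|F|^2$ and the second has modulus $|F|^2$. Hence $\operatorname{Re}\Psi\ge0$ on this part of the boundary.

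By (5.1), $|\Psi|\le\eta:=C\varepsilon^{\omega'}$ on the semicircular part of $\partial\Omega$ and at the point $2iR$. The maximum principle for bounded harmonic functions gives $\operatorname{Re}\Psi\ge-\eta$ in $\Omega$.

So $\Psi+2\eta$ maps the half-plane $\operatorname{Im}z>R$ into the right half-plane. By the Schwarz–Pick lemma,
$$|\Psi(iy)+2\eta|\le\frac{y-R}{R}\,|\Psi(2iR)+2\eta|,\qquad y\ge2R.$$
Together with (5.2), this gives
$$|FF^*(iy)|\le C(y\eta+e^{-\lambda y}),\qquad y\ge2R.$$

The function $FF^*$ is holomorphic and bounded by $C$ in $|z|\ge R$, including $\infty$. Fix $m\ge1$ and extrapolate it to $\infty$ by Lagrange interpolation in $1/z$ at $z=iy,2iy,\dots,miy$. The weights depend only on $m$, and the error is $O(y^{-m})$. Therefore
$$|c|^2|f_1-f_2|^2=FF^*(\infty)\le C_m(y\eta+y^{-m}).$$
Taking $y=\eta^{-1/(m+1)}$, we obtain (2.11) with $\gamma=\omega'm/(2m+2)$. This number can be made arbitrarily close to $\omega_\infty/2$, which proves item (1).

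*5.2. Potentials with a prescribed exterior field.* Let $0<\rho_1<r$, and let $u$ be a radiating solution of $(\Delta+1)u=0$ in $|x|>\rho_1$. Fix a closed spherical shell $\Sigma\subset\{\rho_1<|x|<r\}$. Fix a smooth function $\chi$ equal to $0$ in the ball enclosed by $\Sigma$ and to $1$ in the exterior of $\Sigma$. Put
$$\psi_{1,2}=e^{ikx}\pm\chi u,\qquad v_{1,2}=\pm\frac{(\Delta+1)(\chi u)}{\psi_{1,2}}\ \text{ on }\Sigma,\qquad v_{1,2}=0\ \text{ elsewhere}.$$
If $\|u\|_{C^1(\Sigma)}$ is small enough, then $v_1,v_2$ are small in $L^\infty$, so (1.3) is uniquely solvable. Its solutions are $\psi_1,\psi_2$, and $v_1,v_2\in\mathcal V_M$. For $s\ge r_1$,
$$I_1(s)-I_2(s)=4\operatorname{Re}\big(e^{-i\mu s}u(s\theta)\big),\qquad c(f_1-f_2)=2\lim_{s\to+\infty}s^\nu e^{-is}u(s\theta).\tag{5.3}$$

Now let $d=3$, and let $F$ be holomorphic on $|z|\ge\rho_1$, including $\infty$. Put
$$u(x)=\frac1{2\pi i}\oint_{|\zeta|=\rho_1}\frac{e^{i(\varrho+\zeta)}}{\varrho}\,\frac{F(\zeta)}\zeta\,d\zeta,\qquad\varrho=|x|\Big(1-\frac{2\zeta\,\theta x}{|x|^2}+\frac{\zeta^2}{|x|^2}\Big)^{1/2}.$$
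For $|\zeta|<|x|$, the function $\varrho$ is the holomorphic, nonvanishing continuation of $|x-\zeta\theta|$ in $\zeta$. So $u$ is a radiating solution in $|x|>\rho_1$, and $\|u\|_{C^1(\Sigma)}\le C\max|F|$. For $x=s\theta$ we have $\varrho=s-\zeta$, and Cauchy's formula gives $u(s\theta)=e^{is}F(s)/s$.

Consequently, there is $\sigma_0>0$ such that every such $F$ with $|F|\le\sigma_0$ yields $v_1,v_2\in\mathcal V_M$ with
$$I_1(s)-I_2(s)=4s^{-1}\operatorname{Re}\big(e^{i\lambda s}F(s)\big),\qquad c(f_1-f_2)=2F(\infty).\tag{5.4}$$

*5.3. Proof of item (2).* Fix $0<\rho<\rho_1<r$. Let $\omega_\rho$ be defined by (2.12) with $\rho$ in place of $r$. By the maximum principle,
$$0\le\omega_\rho-\omega_\infty\le\frac{\log(r/\rho)}{\log(r_1/\rho)}.\tag{5.5}$$

Let $\mathsf h_n$ and $\mathsf j_n$ be the spherical Hankel function of the first kind and the spherical Bessel function. Put
$$E_n(z)=\lambda ze^{-i\lambda z}\,\mathsf h_n(\lambda z)=(-i)^{n+1}\sum_{j=0}^n\frac{(n+j)!}{j!\,(n-j)!}\Big(\frac i{2\lambda z}\Big)^j,\qquad Z_n(z)=\lambda ze^{-i\lambda z}\,\mathsf j_n(\lambda z).$$
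Then $|E_n(\infty)|=1$ and $|E_n|\le C^nn^n$ on $|z|\ge\rho_1$. The function $Z_n$ is entire. It is at most $C^nn^{-n}$ on each bounded set, because $|\mathsf j_n(z)|\le|z|^ne^{|\operatorname{Im}z|}/(2n+1)!!$. Moreover,
$$\operatorname{Re}\big(e^{i\lambda s}(E_n(s)-Z_n(s))\big)=0,\qquad s>0.\tag{5.6}$$

We now approximate $Z_n$ on $\Lambda$ by a function that is holomorphic in $|z|>\rho$ and vanishes at $\infty$. Let $w=1/z$ and $\Lambda'=[1/r_2,1/r_1]$. Let $\phi$ map $\{|w|<1/\rho\}\setminus\Lambda'$ conformally onto an annulus $\{1<|\zeta|<e^\alpha\}$, with $\Lambda'$ corresponding to the inner circle. The harmonic measure of $\Lambda'$ is $1-\alpha^{-1}\log|\phi|$, so $|\phi(0)|=e^{\alpha(1-\omega_\rho)}$.

Let $\Gamma_\beta=\{|\phi|=e^{\alpha\beta}\}$, and fix $0<\beta_0<\beta<1-\omega_\rho$. Then $w=0$ lies outside $\Gamma_\beta$. So $Y(w)=Z_n(1/w)/w$ is holomorphic on and inside $\Gamma_\beta$, and is bounded there by $A_n=C^nn^{-n}$. Its Laurent expansion $Y=\sum_jY_j\phi^j$ between $\Lambda'$ and $\Gamma_\beta$ satisfies
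$$|Y_j|\le A_ne^{-\alpha\beta j}\quad(j\ge0),\qquad|Y_j|\le A_n\quad(j<0).$$

For an integer $m\ge0$ put
$$\tilde Y(w)=\frac1{2\pi i}\oint_{\Gamma_{\beta'}}\frac{\sum_{j\le m}Y_j\phi(\zeta)^j}{\zeta-w}\,d\zeta,$$
where $\beta'\in(0,1)$ is any number such that $\Gamma_{\beta'}$ surrounds $w$. The integral does not depend on $\beta'$, so $\tilde Y$ is holomorphic in $|w|<1/\rho$. Let $\tilde Z(z)=\tilde Y(1/z)/z$, so that $\tilde Z(\infty)=0$.

Taking $\beta'$ close to $1$, we get
$$|\tilde Z|\le CA_ne^{\alpha(1-\beta)m}\quad\text{on }|z|\ge\rho_1.$$
Taking $\beta'=\beta_0$ and subtracting Cauchy's formula for $Y$, we get
$$\|\tilde Z-Z_n\|_\Lambda\le CA_ne^{-\alpha(\beta-\beta_0)m}.$$

Choose
$$m=\Big\lfloor\frac{2n\log n}{\alpha(1-\beta)}\Big\rfloor,\qquad F=C_3^{-n}n^{-n}(E_n-\tilde Z).$$
If $C_3$ is large, then $|F|\le\sigma_0$ on $|z|\ge\rho_1$ for all $n\ge1$. By (5.4) and (5.6), the corresponding potentials satisfy
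$$|f_1-f_2|\ge C^{-n}n^{-n},\qquad\|I_1-I_2\|_\Lambda\le C^nn^{-2n(1-\beta_0)/(1-\beta)}.$$
Letting $n\to\infty$, we see that (2.11) forces
$$\gamma\le\frac{1-\beta}{2(1-\beta_0)}.$$
Now let $\beta_0\to0$, $\beta\to1-\omega_\rho$ and $\rho\to r$. By (5.5), $\gamma\le\omega_\infty/2$. This proves item (2).

## 6. Proof of Theorem 2.3

*6.1. Proof of item (1).* Apply (5.4) with
$$F(z)=\sigma_0\,(1+r_2/\rho_1)^{-N}\prod_{j=1}^N(1-s_j/z).$$
This function is bounded by $\sigma_0$ on $|z|\ge\rho_1$, vanishes at every $s_j$, and satisfies $F(\infty)\ge C^{-N}$.

*6.2. Proof of item (2).* Here $\mu=1$ and $\nu$ is a positive integer. Hankel's integral (see [Wa]) gives, with a constant $c_1\ne0$,
$$G^+(s\theta)=c_1\int_0^\infty e^{(i-\tau)s}\,\tau^{\nu-1}(2+i\tau)^{\nu-1}d\tau,\qquad s>0.$$
The operator $3+i\,d/ds$ multiplies the integrand by $2-i\tau$. For small $\varepsilon>0$, take the radiating solution $u=i\varepsilon c_1^{-1}(3+i\theta\cdot\nabla)^{\nu-1}G^+$. Then
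$$e^{-is}u(s\theta)=i\varepsilon\int_0^\infty e^{-s\tau}\tau^{\nu-1}(4+\tau^2)^{\nu-1}d\tau.$$
This function is purely imaginary, and its product with $s^\nu$ tends to $i\varepsilon4^{\nu-1}\Gamma(\nu)\ne0$. By (5.3), the potentials of Subsection 5.2 satisfy $I_1=I_2$ on $[r_1,+\infty)$ and $f_1\ne f_2$.

## References

[CSV] E.J. Candès, T. Strohmer, V. Voroninski, PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming, Comm. Pure Appl. Math. 66, 2013, 1241–1274.

[CX] Y. Cheng, X. Xu, Asymptotic formulas for phase recovering from phaseless data of biharmonic waves at a fixed frequency, arXiv:2601.06917.

[DT] L. Demanet, A. Townsend, Stable extrapolation of analytic functions, arXiv:1605.09601.

[GH] Y. Grabovsky, N. Hovsepyan, Explicit power laws in analytic continuation problems via reproducing kernel Hilbert spaces, arXiv:1907.13325.

[K] S.N. Karp, A convergent "farfield" expansion for two-dimensional radiation functions, Comm. Pure Appl. Math. 14, 1961, 427–434.

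[M] K. Miller, Least squares methods for ill-posed problems with a prescribed bound, SIAM J. Math. Anal. 1, 1970, 52–74.

[NN] A.V. Nair, R.G. Novikov, A holographic uniqueness theorem for the two-dimensional Helmholtz equation, arXiv:2408.08326.

[N1] R.G. Novikov, Formulas for phase recovering from phaseless scattering data at fixed frequency, Bull. Sci. Math. 139(8), 2015, 923–936; arXiv:1502.02282.

[N2] R.G. Novikov, Multipoint formulas for phase recovering from phaseless scattering data, J. Geom. Anal. 31, 2021, 1965–1991.

[N3] R.G. Novikov, A holographic uniqueness theorem, Proc. Steklov Inst. Math. 325, 2024, 218–223.

[NS1] R.G. Novikov, V.N. Sivkin, Error estimates for phase recovering from phaseless scattering data, Eurasian J. Math. Comput. Appl. 8(1), 2020, 44–61.

[NS2] R.G. Novikov, V.N. Sivkin, Fixed-distance multipoint formulas for the scattering amplitude from phaseless measurements, Inverse Problems 38, 2022, 025012.

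[NS3] R.G. Novikov, V.N. Sivkin, A two-point phase recovering from holographic data on a single plane, arXiv:2509.22048.

[NS4] R.G. Novikov, V.N. Sivkin, A two-point phase recovering with spherical wave reference, arXiv:2608.20301.

[R] T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

[Wa] G.N. Watson, A Treatise on the Theory of Bessel Functions, 2nd edn., Cambridge University Press, 1944.

[Wi] C.H. Wilcox, A generalization of theorems of Rellich and Atkinson, Proc. Amer. Math. Soc. 7, 1956, 271–276.
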